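\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\maj}{maj}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Common rules and identities of two-valued connectives]{Finite bases for the common rules and identities of two-valued connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite set of connectives can be given two-valued truth tables in many ways. For any collection of such interpretations, the inferences valid in all of them have a finite Hilbert-style axiomatization. Their common identities and their common quasi-identities are also finitely based. The variety generated by the collection has only finitely many subvarieties. The theorems of Lyndon, Rautenberg, and Gorbunov are the case of a single interpretation. None of the three finite basis results extends to three values.
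\end{abstract}

\maketitle

\section{Introduction}

The finite basis problem for a single two-valued interpretation was settled long ago. Lyndon \cite{Lyndon} showed that the identities of a two-element algebra of finite signature follow from finitely many of them. Rautenberg \cite{Raut81} showed the same for the inference rules of a two-element matrix, and Gorbunov \cite{Gorbunov} for the quasi-identities of a two-element algebra. All three theorems fail for three elements \cite{Murskii,Wronski79,Gorbunov}. An intermediate case is that of a language with \emph{several} two-valued interpretations. A binary connective might be read as conjunction, as implication, or as the Sheffer stroke, and we may ask for the laws that hold however it is read. These laws are not obtained by comparing bases for the separate readings. In fact, the intersection of two finitely based consequence relations need not be finitely based \cite{Wronski76}.

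Rautenberg took up the problem of axiomatizing such common rules, which Humberstone \cite{Humberstone} discusses as the logics of hybrid connectives. Rautenberg found a finite calculus for the common rules of conjunction and disjunction \cite{Raut89a}, and for those of conjunction, disjunction, equivalence, and exclusive disjunction \cite{Raut89b}. He also announced that the common logic of the ten properly binary truth functions has only finitely many strengthenings \cite{Raut90}. The equational problem has likewise been treated one family at a time. Finite bases are known for the variety generated by the two-element lattice and the two-element field \cite{Guzman}, by the two-element additively idempotent semirings \cite{ShaoRen}, and by all two-element semirings \cite{WangWang}. As far as we know, neither problem has been solved in general. Here we solve both, as well as the problem for quasi-identities, for every finite signature and every family of interpretations. The proofs establish that finite bases exist; they do not aim at small ones.

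The argument is an induction on the number of interpretations. If a position in a formula is ignored by one interpretation, then in that position we may reason with the laws of the others. Sometimes any formula can be changed into any other by a fixed sequence of changes in such positions, and then the induction step is immediate. When this is impossible, the family has a rigid form. Some of its members are essentially copies of one another, and the others carry a semilattice order which records the variables on which the first group depends. This case can be treated directly. We use Post's classification \cite{Post} only for the idempotent operations of a single two-element algebra.

Several ingredients come from earlier work. The route from a finite equational basis, through a finite set of replacement rules, to a Hilbert calculus is that of Herrmann and Rautenberg \cite{HR}, who followed it for one two-element algebra. We obtain replacement from a bound on the polynomials needed to generate principal congruences, as in \cite{CDFJ}. The decomposition of an algebra into fibers by a left normal band operation is due to P\l onka \cite{Plonka}. The separation of the operations that are nonconstant in every interpretation from the rest also underlies David and Zhuk's analysis of multi-sorted Boolean clones \cite{DavidZhuk}.

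We first collect some facts about terms (\S\ref{sec:terms}), prove the dichotomy just mentioned (\S\ref{sec:chains}), and describe the families in its second case (\S\ref{sec:structure}). We then prove the finite basis theorem for identities (\S\ref{sec:identities}). We show that finitely many rules suffice to apply identities inside formulas (\S\ref{sec:replacement}) and use this to axiomatize the common rules (\S\ref{sec:rules}). Quasi-identities are treated last (\S\ref{sec:quasi}).

\section{Terms and their interpretations}
\label{sec:terms}

Fix a finite signature. We use ``term'' and ``formula'' interchangeably. We may assume that no symbol is nullary: a constant $c$ can be replaced by a constant unary operation $c'$, and replacing $c'(t)$ by $c$ translates bases and derivations back. Standard facts of universal algebra can be found in \cite{BS}.

Let $(A_i)_{i\in I}$ be a family of algebras on a two-element set, whose elements we call \emph{true} and \emph{false}. Only finitely many such algebras exist, so we take $I$ to be finite. For $J\subseteq I$, let $\V_J$ be the variety generated by the $A_i$ with $i\in J$, and write $t\equiv_J s$ if it satisfies $t=s$. We omit the subscript when $J=I$. An identity, quasi-identity, or rule is \emph{valid} if it holds in every $A_i$. The empty family is allowed. All our theorems are trivial for it, and it is the base of each induction on $|I|$.

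Up to $\equiv$, there are only finitely many terms in $k$ given variables. By Birkhoff's theorem, the valid identities in at most $k$ variables follow from finitely many of them. Whenever we take $k$ to be large, the bound required depends only on the family.

The operation defined by a term $t$ in $A_i$ is $t^i$, and $E_i(t)$ is the set of variables on which $t^i$ depends. We call $t$ \emph{regular} if no $t^i$ is constant, and \emph{singular} otherwise. Its \emph{diagonal} is $t(x,\dots,x)$. It is \emph{idempotent} if its diagonal is $\equiv x$.

\begin{lem}\label{lem:expand}
Let $t(x_1,\dots,x_m)$ be a term and let $J$ be the set of all $i$ for which $t^i$ is not constant. There are terms $q_1,\dots,q_m$ in pairwise disjoint sets of variables such that, for every $i\in J$, no $q_l^i$ is constant and $t(q_1,\dots,q_m)$ is idempotent in $A_i$.
\end{lem}

\begin{proof}
Call $t(q_1,\dots,q_m)$ an expansion if the $q_l$ have disjoint variables and are nonconstant in every $A_i$ with $i\in J$. An expansion $s$ is itself nonconstant in these algebras. Substituting copies of $s$, each in new variables, for some of the variables of $s$ therefore gives another expansion.

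Choose an expansion $s$ for which the set $L$ of those $i\in J$ with $s^i$ idempotent is maximal. Substitutions of the kind just described preserve idempotence for $i\in L$. Suppose that $i\in J\setminus L$. If the diagonal of $s^i$ is negation, substitute copies of $s$ for all variables. The result is idempotent in $A_i$. Otherwise the diagonal is a constant $c$. Choose an assignment $\gamma$ with $s^i(\gamma)\ne c$, and substitute copies of $s$ for the variables to which $\gamma$ assigns $c$. In $A_i$, the new diagonal sends $c$ to $c$ and sends the other element to $s^i(\gamma)$. So it is the identity. Either way, $L$ was not maximal.
\end{proof}

Let $u_t(x)$ be the diagonal of the term $t(q_1,\dots,q_m)$ in the lemma. It is a substitution instance of $t$. If $t^i$ is not constant, $u_t^i$ is the identity. If $t^i$ is constant, $u_t^i$ is the same constant. In particular, $u_t(t)\equiv t$.

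\begin{defn}
A term $p(z,x,y)$ is \emph{deficient} if $z\notin E_i(p)$ for some $i\in I$. Elements $a,b$ of an algebra $B$ are \emph{close} if $p(a,c,d)=p(b,c,d)$ for every deficient $p$ and all $c,d\in B$.
\end{defn}

The variables $x,y$ need not occur in $p$. For instance, $u_t(z)$ is deficient whenever $t$ is singular.

\begin{lem}\label{lem:kernel}
For large $k$, let $B$ satisfy the valid identities in $k$ variables. Then for every term $p(z,x,y)$ and all $c,d\in B$, the kernel of the map $P=p(-,c,d)$ is a congruence of $B$.
\end{lem}

\begin{proof}
A map $P$ of a two-element set to itself is either constant or satisfies $PP=\mathrm{id}$. Hence $PQPP=PQ$ for all such maps $P$ and $Q$. Let $Q$ be a basic translation of $B$, that is, a basic operation with all but one argument fixed. The equation $PQPP=PQ$ is then an instance of a valid identity in boundedly many variables, so it holds in $B$. If $Pa=Pb$, we get $PQa=PQPPa=PQPPb=PQb$.
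\end{proof}

\begin{lem}\label{lem:close}
Suppose that each $\V_J$ with $J\subsetneq I$ has finitely many subvarieties, all finitely based. For large $k$, the following holds for every subvariety $\U$ of $\V$. If $B$ satisfies the $k$-variable identities of $\U$, and $\U$ satisfies $t=s$, then the values of $t$ and $s$ under any assignment in $B$ are close.
\end{lem}

\begin{proof}
Let $z\notin E_i(p)$ and $J=I\setminus\{i\}$. If $\alpha\equiv_J\beta$, then
\begin{equation}\label{eq:under}
p(\alpha,x,y)=p(\beta,x,y)
\end{equation}
is valid, where $x,y$ do not occur in $\alpha,\beta$. So the quotient of any member of $\U$ by the kernel of a map $p(-,c,d)$ lies in $\U\cap\V_J$. Consequently $\U$ satisfies \eqref{eq:under} for every $\alpha=\beta$ in a finite basis of $\U\cap\V_J$. Only finitely many such bases have to be considered, so for large $k$ these identities hold in $B$. The quotient of $B$ by the kernel of $p(-,c,d)$ thus lies in $\U$ and satisfies $t=s$.
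\end{proof}

\section{Chains and critical algebras}
\label{sec:chains}

Let $\U$ be a subvariety of $\V$. A \emph{chain} for $\U$ is a sequence of binary terms, beginning with $x$ and ending with $y$, in which any two neighbors are equal in $\U$ to $p(x,x,y)$ and $p(y,x,y)$, in some order, for some deficient $p$. If $\U$ has a chain and $B$ satisfies the two-variable identities of $\U$, then close elements of $B$ are equal.

For example, read $x\circ y$ as $x$ in $A_1$ and as $y$ in $A_2$. Both $x\circ z$ and $z\circ y$ are deficient, and $x$, $x\circ y$, $y$ is a chain. If instead $\circ$ is conjunction in $A_2$, we can still pass from $x$ to $x\circ y$ and from $y$ to $y\circ x$, but not from $x\circ y$ to $y\circ x$. The obstacle is that every variable which matters in $A_1$ also matters in $A_2$. We show that there is always an obstacle of this kind among the idempotent terms.

The \emph{idempotent reduct} of an algebra in $\V$ has the same elements, and has one operation for each idempotent term. A \emph{critical algebra} for $\U$ is a two-element algebra $D$ in the variety generated by the idempotent reducts of members of $\U$, such that
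\begin{equation}\label{eq:critical}
E_D(g)\subseteq E_i(g)\quad\text{for all idempotent $g$ and all $i\in I$}.
\end{equation}
Here $E_D(g)$ is the set of variables on which $g^D$ depends. A critical algebra for $\U$ is also critical for $\V$.

\begin{prop}\label{prop:dichotomy}
Every subvariety $\U$ of $\V$ has a chain or a critical algebra.
\end{prop}

\begin{proof}
In the idempotent reduct of the $\U$-free algebra on $x,y$, let $M$ be the subalgebra generated by $x,y$. Let $\theta$ be the equivalence relation on $M$ generated by the pairs $(p(x,x,y),p(y,x,y))$ with $p$ idempotent and deficient. This set of pairs is closed under the translations of $M$, so $\theta$ is a congruence. If it relates $x$ and $y$, there is a chain.

Suppose it does not. Let $g(z,\vec w)$ be idempotent, with $z\notin E_i(g)$ for some $i$. For elements $a(x,y)$ and $\vec c(x,y)$ of $M$, the term $g(a(x,z),\vec c(x,y))$ is deficient. Hence $g(x,\vec c)\mathrel\theta g(a,\vec c)$. Thus $M/\theta$ satisfies \eqref{eq:critical}, as do all subalgebras of its quotients.

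Let $S$ be a nontrivial simple quotient of the finite algebra $M/\theta$. By the proof of Lemma~\ref{lem:kernel}, kernels of unary polynomials of $S$ are congruences. Each such polynomial is therefore constant or injective. A binary idempotent term $b$ defines a projection, conjunction, or disjunction in each $A_i$, so $b(b(x,y),y)\equiv b(x,y)$. For $c\in S$, it follows that $b(-,c)$ is the identity or the constant $c$. Hence every two-element subset of $S$ is a subalgebra, and any of them can serve as $D$.
\end{proof}

\section{Narrow and wide interpretations}
\label{sec:structure}

Throughout this section, $D$ is a critical algebra.

\begin{lem}\label{lem:band}
There are a partition of $I$ into sets $N\ne\emptyset$ and $W$, and an idempotent term $x\cdot y$, with the following properties.
\begin{enumerate}
\item For $i\in N$, we have $x\cdot y=x$ in $A_i$, and the idempotent reduct of $A_i$ is isomorphic to $D$.
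\item For $j\in W$, the term $x\cdot y$ defines a semilattice operation in $A_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of idempotent terms $b(x,y)$ with $b^D=x$. By \eqref{eq:critical}, each $b^i$ is $x$ or a semilattice operation. If $b,b'\in\mathcal B$, then $b(b'(x,y),y)\in\mathcal B$. So $b^i$ and $b'^i$ cannot be the two different semilattice operations, for this composite would then be $y$ in $A_i$. Let $W$ consist of those $j$ for which some $b^j$ with $b\in\mathcal B$ is a semilattice operation. By composing such terms we obtain $x\cdot y\in\mathcal B$ which is a semilattice operation for all $j\in W$ at once. If $W=\emptyset$, take $x\cdot y=x$. The set $N=I\setminus W$ is not empty, since $x\cdot y=y\cdot x$ fails in $D$.

Let $i\in N$ and let $b$ be binary and idempotent. If $b^D$ is a projection, then $b^i$ is the same projection. If $b^D$ is a semilattice operation, so is $b^i$, by \eqref{eq:critical}. Two semilattice operations $b,b'$ on a two-element set differ exactly when $b(x,b'(x,y))$ is a projection. Hence they differ in $D$ exactly when they differ in $A_i$. One of the two bijections from $D$ to $A_i$ thus respects all binary idempotent terms. On a two-element set, every value of a term is a value of a binary term obtained by identifying variables. So this bijection is an isomorphism.
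\end{proof}

We call $A_i$ \emph{narrow} if $i\in N$ and \emph{wide} if $i\in W$. We name the elements of $D$ by $0$ and $1$, and transfer these names to each narrow algebra by an isomorphism as in the lemma. Thus $1$ may be the true value of one narrow algebra and the false value of another. In a wide algebra, $\top$ denotes the absorbing element for $\cdot$ and $\bot$ the neutral element; again, either may be the true value. The operation $\cdot$ is associative and idempotent, and $x\cdot y\cdot z\equiv x\cdot z\cdot y$. Since $N\neq\emptyset$, the term $x\cdot z$ is deficient.

\begin{lem}\label{lem:regular}
Let $t$ be regular. The set $E_i(t)$ is the same for all $i\in N$; call it $E(t)$. In a wide algebra, $t$ takes the value $\top$ whenever some variable in $E(t)$ does.
\end{lem}

\begin{proof}
First let $t$ be idempotent, so that $E_i(t)=E_D(t)$ for $i\in N$. Suppose that $j\in W$, that $t^j(\gamma)=\bot$, and that $\gamma$ assigns $\top$ to some $x\in E(t)$. Let $X$ and $Y$ be the sets of variables to which $\gamma$ assigns $\top$ and $\bot$. By idempotence $Y$ is not empty. Write $\Pi X$ and $\Pi Y$ for their products under $\cdot$. Replace each $x'\in X$ in $t$ by $x'\cdot\Pi X$, and multiply the result on the right by $\Pi Y$. The new term is idempotent. It equals $t$ in $D$ and equals $\Pi Y$ in $A_j$. It therefore depends on $x$ in $D$ but not in $A_j$, contrary to \eqref{eq:critical}.

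Now let $t(x_1,\dots,x_m)$ be regular, and take the idempotent term $\hat t=t(\vec q\,)$ of Lemma~\ref{lem:expand}. The $q_l$ take both values, independently of one another. So $E_i(\hat t)$ is the union of the nonempty sets $E_i(q_l)$ for $x_l\in E_i(t)$. This proves the first assertion.

Let $x_l\in E(t)$ and $j\in W$. Evaluate $q_l$ at an assignment which gives $\top$ to a variable in $E(q_l)$. By the idempotent case, we obtain \emph{some} value of $x_l$ which forces $t^j=\top$, whatever the other arguments are. Apply this conclusion to the regular term obtained by replacing $x_l$ with $x\cdot y$, where $x,y$ are new. Some value of $x$ forces that term to be $\top$. This value is not $\bot$, since $\bot\cdot y=y$ and $t^j$ is not constant. Hence $x_l=\top$ forces $t^j=\top$.
\end{proof}

By Post's classification, we can choose the names $0,1$ so that the operations of $D$ are of one of the four types in Table~\ref{tab:types}. Here $+$ is addition modulo $2$ and $\maj$ is the majority operation. In the distributive type, $D$ generates a congruence distributive variety. We use the symbol for an operation of $D$ also for a fixed idempotent term which defines it. We call the unary and affine types \emph{linear}. In these types, exchanging $0$ and $1$ is an automorphism of $D$, so we arrange that $1$ is the true value of every narrow algebra.

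\begin{table}
\caption{The four types of critical algebra}\label{tab:types}
\begin{tabular}{lll}
\hline\hline
type & operations of $D$ & $h(z,y,y')$\\
\hline
unary & the projections & $z\cdot y$\\
semilattice & the joins of variables & $z\lor y$\\
affine & the sums of an odd number of variables & $z+y+y'$\\
distributive & include $\maj(z,y,y')$ or $y\land(y'\lor z)$ & that operation\\
\hline\hline
\end{tabular}
\end{table}

\begin{defn}
A term is \emph{dead} if it is constantly $\top$ in some wide algebra, or the type is unary and it is constant in some narrow algebra, or the type is semilattice and it is constantly $1$ in some narrow algebra. All other terms are \emph{live}.
\end{defn}

Dead terms are singular. The next proposition describes the live ones.

\begin{prop}\label{prop:live}
Let $t(x_1,\dots,x_m)$ be live.
\begin{enumerate}
\item The conclusions of Lemma~\ref{lem:regular} hold for $t$. If $E(t)\ne\emptyset$, then $t$ is regular.
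\item There is a term $t^\circ(x_1,\dots,x_m)$ which equals $t$ in every narrow algebra and equals the product $x_1\cdots x_m$ in every wide algebra.
\item In the linear types, $t^i=\sum_{x\in E(t)}x+\varepsilon_i(t)$ for $i\in N$, where $\varepsilon_i(t)$ is a constant. In the unary type, $|E(t)|=1$.
\item In the semilattice type, $t^i=\bigvee E(t)$ for $i\in N$. The empty join is $0$.
\item In the distributive type, $t^i$ is the same for all $i\in N$. If $D$ has no semilattice operation, this function is self-dual.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $h$ from Table~\ref{tab:types} and let $y,y'$ be new variables. By Lemma~\ref{lem:regular} and idempotence, $h$ is the product of its displayed variables in every wide algebra. Since $t$ is live, $h(t,y,y')$ is regular. Apply Lemma~\ref{lem:regular} to it, putting $y=y'=\bot$ for the second conclusion. If $E(t)\ne\emptyset$, then $t$ takes the value $\top$ in each wide algebra, and so is not constant there.

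(2) If $E(t)=\emptyset$, use $u_t(x_1)\cdot x_1\cdots x_m$. Otherwise take the idempotent term $t(\vec q\,)$ of Lemma~\ref{lem:expand}. In a wide algebra it has the value $\bot$ when all variables do. By (1), the same is then true of $q_l$ for each $x_l\in E(t)$. Let $t'$ result from $t$ by replacing each $x_l\notin E(t)$ with $q_l(x_1,\dots,x_1)$. Then $t'\equiv_N t$, and $t'(\bot,\dots,\bot)=\bot$ in every wide algebra. Put $t^\circ=t'\cdot x_1\cdots x_m$.

(3) In the unary type $t$ is regular by (1). The term $t(\vec q\,)$ depends on just one variable in $D$, so $|E(t)|=1$. In the affine type, $t^\circ(\vec x)+t^\circ(y,\dots,y)+y$ is idempotent, and hence is a sum of variables in every narrow algebra. Now set $y=0$.

(4) If $E(t)=\emptyset$, this is the definition of ``live.'' Otherwise repeat the last paragraph of the proof of Lemma~\ref{lem:regular} in $A_i$, with $\lor,1,0$ in place of $\cdot,\top,\bot$. It shows that $t^i=1$ whenever a variable in $E(t)$ is $1$. Since $t^i$ is not constant, it is their join.

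(5) The term $h(t^\circ,y,y')$ is idempotent, so it defines the same function in all narrow algebras. Setting $y=1$ and $y'=0$ gives $t^i$. If $D$ has no semilattice operation, then $h=\maj$ and all binary operations of $D$ are projections. All operations of $D$ are then self-dual. Self-duality of $\maj(t^\circ,y,y')$, evaluated at $y\ne y'$, gives that of $t^i$.
\end{proof}

\section{Identities}
\label{sec:identities}

We first consider the narrow algebras by themselves. Suppose that there is a critical algebra, and let $\Sigma$ be the set of symbols $f$ for which $f(x_1,\dots,x_m)$ is live.

\begin{lem}\label{lem:narrow}
The identities in the signature $\Sigma$ which hold in all narrow algebras are finitely based.
\end{lem}

\begin{proof}
In the semilattice and distributive types, all narrow algebras have the same $\Sigma$-reduct, and Lyndon's theorem applies.

In the unary type, use the identities $f(\vec x)=f(x_l,\dots,x_l)$, where $E(f)=\{x_l\}$. They reduce every $\Sigma$-term to a term in the one variable on which it depends. It remains only to add a basis for the one-variable identities.

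In the affine type, $x+y+z$ is defined in the narrow algebras by a $\Sigma$-term. Indeed, the proof of Theorem~\ref{thm:identities} below constructs from any live term $q$, without using this lemma, a $\Sigma$-term $q^*\equiv_N q$. Take identities saying that this operation is the ternary sum of an abelian group of exponent $2$, together with
\[
t(\vec x)=t(z,\dots,z)+\sum_{x\in E(t)}(x+z)
\]
for each $t=f(\vec x)$ with $f\in\Sigma$. By induction on $t$, they imply the displayed identity for every $\Sigma$-term $t$. Again it remains only to add the one-variable identities.
\end{proof}

\begin{thm}\label{thm:identities}
A variety of finite signature generated by two-element algebras is finitely based. It has only finitely many subvarieties, and each of them is finitely based.
\end{thm}

\begin{proof}
We use induction on $|I|$, so Lemma~\ref{lem:close} is available. Let $k$ be large, let $B$ satisfy the valid identities in $k$ variables, and let $t\equiv s$. Fix an assignment in $B$; an equation written with $=$ will refer to values under this assignment. We show that $t=s$, which gives the first assertion by Birkhoff's theorem. The values of $t$ and $s$ are close. If $\V$ has a chain we are done, so suppose it has a critical algebra.

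We need one observation. If $f(q_1,\dots,q_m)$ is live, then $f\in\Sigma$, and $q_l$ is live for every $x_l\in E(f)$. For an instance of a dead term is dead, and by Proposition~\ref{prop:live} a dead argument in a position belonging to $E(f)$ makes the whole term dead.

\emph{Dead terms.} We show by induction on a dead term $q=f(q_1,\dots,q_m)$ that $q=u_q(q)$. We first find a dead term $g$, in boundedly many variables, and terms $\vec c$ such that $q\equiv g(\vec c\,)$ and $q=g(\vec c\,)$.
\begin{enumerate}
\item If $f\notin\Sigma$, take $g=f(\vec x)$.
\item If $f\in\Sigma$ and some $q_l$ with $x_l\in E(f)$ is dead, use the induction hypothesis and take $g=f(x_1,\dots,u_{q_l}(x_l),\dots,x_m)$.
\item Otherwise, by Proposition~\ref{prop:live}(3) and (4), $q$ can be dead only by being constantly $\top$ in a wide algebra. Take $g=x\cdot u_q(y)$. Since $q$ and $u_q(q)$ have close values, $q=q\cdot q=q\cdot u_q(q)$.
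\end{enumerate}
The identity $u_g(g)=g$ holds in $B$, and $u_g$ is deficient. Hence $q=u_g(q)=u_g(u_q(q))$. Wherever $g^i$ is constant, $q^i$ is the same constant, so $u_g(u_q(x))\equiv u_q(x)$. Thus $q=u_q(q)$.

If $t$ is dead, so is $s$, and $u_t\equiv u_s$ is deficient. Therefore $t=u_t(t)=u_t(s)=s$.

\emph{Live terms.} Let $t$ and $s$ be live, let $w$ be the value of $t$, and put
\[
G=\{a\in B: a\cdot w=a\text{ and }w\cdot a=w\}.
\]
The laws of $\cdot$ show that $w\in G$, that $a\cdot w\in G$ whenever $w\cdot a=w$, and that $a\cdot b=a$ for $a,b\in G$. For $f\in\Sigma$, we have $f^\circ(\vec x)\cdot x_1\equiv f^\circ(\vec x)$ and $y\cdot f^\circ(\vec x)\equiv y\cdot x_1\cdots x_m$. So $G$ is closed under $f^\circ$. Regard $G$ as a $\Sigma$-algebra in which $f$ is interpreted by $f^\circ$.

Let $\alpha=\beta$ belong to the finite basis of Lemma~\ref{lem:narrow}, with variables $x_1,\dots,x_n$. Obtain $\alpha'$ and $\beta'$ by replacing every $f$ with $f^\circ$. Then $\alpha'\cdot x_1\cdots x_n\equiv\beta'\cdot x_1\cdots x_n$. This identity holds in $B$, so $G$ satisfies $\alpha=\beta$. Hence $G$ satisfies all $\Sigma$-identities of the narrow algebras.

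Take a new variable $z$, and associate a $\Sigma$-term $q^*$ with every live term $q$. For a variable, put $x^*=x$. Put $f(q_1,\dots,q_m)^*=f(q_1',\dots,q_m')$, where $q_l'$ is $q_l^*$ if $x_l\in E(f)$ and is $z$ otherwise. By our observation this is well defined, and $q^*\equiv_N q$. Evaluate these terms in $G$ as follows. A variable $x\neq z$ with $w\cdot x=w$ receives the value $x\cdot w$. All other variables, including $z$, receive $w$.

We claim that if $q$ is live, does not contain $z$, and satisfies $w\cdot q=w$, then $q^*$ has the value $q\cdot w$. This is clear for variables. Let $q=f(q_1,\dots,q_m)$. If $x_l\in E(f)$, then $f(\vec x)\cdot x_l\equiv f(\vec x)$. Thus $w\cdot q_l=w$, and the induction hypothesis applies to $q_l$. Writing $x_l'$ for $x_l\cdot z$ if $x_l\in E(f)$ and for $z$ otherwise, we have
\[
f(\vec x)\cdot z\equiv f^\circ(x_1',\dots,x_m')\cdot z\cdot f(\vec x),
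\]
as one checks separately in narrow and in wide algebras. Substitute the values of the $q_l$ for the $x_l$ and $w$ for $z$. The left side becomes $q\cdot w$. The right side becomes $a\cdot w\cdot q=a$, where $a\in G$ is the value of $q^*$. This proves the claim.

Since $t$ and $s$ have close values, $w\cdot t=w\cdot s=w$, $t\cdot w=t$, and $s\cdot w=s$. As $G$ satisfies $t^*=s^*$, the claim gives $t=s$. So $\V$ is finitely based.

\emph{Subvarieties.} Now let $\U\subseteq\V$, let $B\in\V$ satisfy the $k$-variable identities of $\U$, and let $\U$ satisfy $t=s$. We show that $B$ does too. Again the values of $t$ and $s$ are close, and we may suppose that $D$ is a critical algebra for $\U$.

Suppose that one of the terms, say $t$, is singular. Then $\U$ satisfies $u_t(s)=s$. Since $u_s(x)$ is an instance of $s$, it also satisfies $u_t(u_s(x))=u_s(x)$. This identity holds in $B$, and substituting $s$ for $x$ gives $u_t(s)=s$ in $B$. Thus $t=u_t(t)=u_t(s)=s$.

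Suppose that both are regular, and write them with the same list of variables. Take $t(\vec q\,)$ as in Lemma~\ref{lem:expand}, and let $d(x)$ be the diagonal of $s(\vec q\,)$. Then $d(x)=x$ holds in $\U$, and hence in $B$. If $d$ is singular, it is deficient, and $t=d(t)=d(s)=s$. Otherwise $d(d(x))\equiv x$, so $d(s(\vec q\,))$ is idempotent. The identity $t(\vec q\,)=d(s(\vec q\,))$ holds in $\U$, hence in $D$, and hence in the narrow algebras. Since the $q_l$ take both values independently, $t\equiv_N d(s)$. It follows that $t\cdot d(s)\equiv d(s)\cdot t$. In $B$ we now have $t=t\cdot s=s\cdot t=s$.

Thus each subvariety is defined within $\V$ by identities in $k$ variables. Up to $\equiv$ there are finitely many of these, and the remaining assertions follow.
\end{proof}

\section{Replacement}
\label{sec:replacement}

An identity can be applied at any depth in a term, but a Hilbert rule applies only to whole formulas. To pass from identities to rules, we show that contexts of bounded size suffice.

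Given terms $a,b$ and a number $d$, let $\sim_d$ be the least equivalence relation on terms which contains $\equiv$ and all pairs $(q(a,\vec w),q(b,\vec w))$, where $q(z,\vec y)$ has at most $d$ variables besides $z$ and the $\vec w$ are arbitrary terms.

\begin{prop}\label{prop:contexts}
There is a number $d$ such that $p(a,\vec w)\sim_d p(b,\vec w)$ for all terms $p(z,\vec y)$, $a$, $b$, and $\vec w$.
\end{prop}

\begin{proof}
We use induction on $|I|$, and suppress the parameters of $p$. Let $d'$ work for all proper subfamilies. If $g(z,x_1,\dots,x_m)$ has $z\notin E_i(g)$, then $g$ turns terms equivalent in $\V_{I\setminus\{i\}}$ into terms equivalent in $\V$. Therefore
\begin{equation}\label{eq:skip}
g(p(a),\vec v)\sim_{d'+m}g(p(b),\vec v)
\end{equation}
for all terms $p$ and $\vec v$. If $\V$ has a chain, we substitute $p(a)$ and $p(b)$ for $x$ and $y$ in it and apply \eqref{eq:skip} to each step. So suppose that there is a critical algebra.

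We can replace occurrences of $a$ one at a time, and the assertion is preserved under substitution. Hence we may take $a,b$ to be new variables and $p$ to be a composite of basic translations whose parameters are distinct variables. Call a translation full if it depends on its distinguished argument in every $A_i$. If some factor of $p$ is not full, write $p=p'gp''$, where $g$ is the outermost such factor. By \eqref{eq:skip} we have a bound for $gp''$. A bound for $p'$ then gives one for $p$, namely the sum of the two. It therefore suffices to find a bound when all factors are full.

In this case $p$ is regular and $z\in E(p)$. Put $c=p(a)$ and $e=p(b)$. By \eqref{eq:skip}, we have $c\equiv c\cdot c\sim_{d'+1}c\cdot e$, and likewise $e\sim_{d'+1}e\cdot c$. It remains to connect $c\cdot e$ with $e\cdot c$.

We first connect $c$ with $e$ modulo $\equiv_N$. Each step will exchange $a$ and $b$ in the first position of $q(z,a,b,c,e)$, for a term $q$ which is idempotent in every wide algebra. In the unary type, one step with $p^\circ(z,\dots,z)$ suffices. In the affine type, one step with $z+a+c$ suffices. In the semilattice type, use $z\lor c$ and $z\lor e$, since
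\[
c\equiv_N a\lor c,\qquad b\lor c\equiv_N a\lor e,\qquad b\lor e\equiv_N e.
\]
In the distributive type, $a,b,c,e$ define the same four functions in every narrow algebra. Let $S$ be the subalgebra they generate in a finite power of $D$. The kernels $\eta$ of the coordinate projections of $S$ are maximal or total congruences, and their intersection is equality. By congruence distributivity, each congruence $\theta$ equals $\bigcap_\eta(\theta\lor\eta)$, and so is the intersection of the $\eta$ which contain it. Now $c$ and $e$ agree wherever $a$ and $b$ do. Hence $(c,e)$ belongs to the congruence generated by $(a,b)$, and Mal'cev's description of principal congruences supplies the steps.

Multiply all terms in these steps on the right by $c\cdot e$. In a wide algebra, $c=e=\bot$ implies $a=b=\bot$, so each resulting term equals $c\cdot e$ there. The equivalences modulo $\equiv_N$ have thus become equivalences modulo $\equiv$. We obtain $c\cdot e\sim_4 e\cdot c$.
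\end{proof}

\begin{cor}\label{cor:replacement}
There is a finite set of valid one-premise rules by which $s$ is derivable from $t$ whenever $t\equiv s$.
\end{cor}

\begin{proof}
Take $d$ from Proposition~\ref{prop:contexts}. Let $\mathcal P$ be a finite set of terms $q(z,y_1,\dots,y_d)$ which contains $z$ and represents all such terms up to $\equiv$. We turn two finite sets of valid identities into rules, in both directions.

The first consists of the identities $q(\alpha,\vec y)=q(\beta,\vec y)$, where $q\in\mathcal P$, the identity $\alpha=\beta$ belongs to a finite basis of $\V$, and the $\vec y$ are new. For the second, consider the finitely many terms $p=q(f(x_1,\dots,z,\dots,x_m),\vec y)$ with $q\in\mathcal P$ and $f$ basic. For each, fix a sequence witnessing $p(a)\sim_d p(b)$, with $a,b$ new variables and all contexts taken from $\mathcal P$. Include every instance of $\equiv$ used in this sequence.

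Write $\alpha\asymp\beta$ if $q(\alpha,\vec w)$ and $q(\beta,\vec w)$ are derivable from each other for all $q\in\mathcal P$ and all $\vec w$. By the first set of rules, this equivalence relation contains all substitution instances of the basis. By the second, it is preserved by basic translations, and so is a congruence. It therefore contains $\equiv$. Now take $q=z$.
\end{proof}

\section{Common rules}
\label{sec:rules}

For $J\subseteq I$, write $\Gamma\vDash_J\varphi$ if, in each $A_i$ with $i\in J$, every assignment which makes all of $\Gamma$ true also makes $\varphi$ true. This relation is compact. A \emph{finite calculus} for it is a finite set of schematic rules $\alpha_1,\dots,\alpha_n/\beta$, with $n\geq0$, whose derivability relation is $\vDash_J$.

\begin{thm}\label{thm:rules}
For any family of two-valued interpretations of finitely many connectives, the common consequence relation $\vDash_I$ has a finite calculus.
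\end{thm}

\begin{proof}
By induction, each $\vDash_J$ with $J\subsetneq I$ has a finite calculus $H_J$. Let $k$ be large. Up to $\equiv$ there are finitely many valid rules in $k$ variables. Take a representative of each, together with the rules of Corollary~\ref{cor:replacement}. Let $T$ be a set of formulas closed under this calculus. It is then closed under $\equiv$ and under all valid rules in at most $k$ variables. Put $C=\{\psi:T\vDash_I\psi\}$. We must show that $C\subseteq T$.

If $T$ is empty, each $\psi\in C$ is a tautology in all $A_i$, and follows from the valid axiom $u_\psi(x)$. So let $\tau\in T$. We may also assume:
\begin{itemize}
\item[($*$)] If $\delta(x,y)$ and $\delta'(x,y)$ have no common model in some $A_l$, then no substitution sends both into $T$.
\end{itemize}
For otherwise add $\delta,\delta'$, in new variables, as premises to each rule of $H_J$, where $J=I\setminus\{l\}$. The resulting rules are valid. So $T$ is closed under $H_J$, and $C\subseteq T$. Applying ($*$) to $u_\psi(x)$, we see that no $\psi\in T$ is identically false in any $A_l$.

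\emph{Deficient contexts.} Let $P=p(-,c,d)$, where $p$ is deficient and $c,d$ are formulas. We claim that
\begin{equation}\label{eq:transfer}
a,b\in C\text{ and }P(a)\in T\quad\text{imply}\quad P(b)\in T.
\end{equation}
Say $z\notin E_i(p)$, and let $J=I\setminus\{i\}$. Put $F=PP$. Under any assignment to the parameters, $F$ is the identity or a constant, and in $A_i$ it is a constant. Also $FP(z)\equiv P(z)$. If we regard $c,d,z_0$ as new variables, the rule $F(z_0),z/F(z)$ is valid, and so is
\[
F(z_0),F(\alpha_1),\dots,F(\alpha_n)\,/\,F(\beta)
\]
for each rule $\alpha_1,\dots,\alpha_n/\beta$ of $H_J$. The set $X=\{\psi:F(\psi)\in T\}$ contains $P(a)$. By these rules it contains $T$ and is closed under $H_J$. Hence $C\subseteq X$. Every model of $T$ makes $a$, $b$, and $P(a)$ true, so $P(b)\in C$. Thus $P(b)\equiv FP(b)$ belongs to $T$, as claimed.

If $\V$ has a chain, substitute $\tau$ and any $\varphi\in C$ for $x$ and $y$ in it. Repeated use of \eqref{eq:transfer} gives $\varphi\in T$. So suppose that there is a critical algebra.

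\emph{Reduction to narrow algebras.} Let $R$ be the set of regular members of $T$. Let $K$ be the set of $i\in I$ for which some singular $\gamma\in T$ is nonconstant in $A_i$. For each $i\in K$ choose such a $\gamma$ and put $u_i=u_\gamma$. Then $u_i$ is the identity in $A_i$, and \eqref{eq:transfer} gives $u_i(\psi)\in T$ for all $\psi\in C$. For $l\notin K$, the singular members of $T$ are identically true in $A_l$, so $T$ and $R$ have the same models there. Put $L=N\setminus K$. We record five facts.
\begin{itemize}
\item[(a)] If $\sigma\in T$ and $\psi\in C$, then $\sigma\cdot\psi\in T$. If also $\psi\cdot\sigma\in T$, then $\psi\in T$.
\item[(b)] If $\sigma\in T$, $\psi\in C$, and $\sigma\equiv_N\psi$, then $\psi\in T$.
\item[(c)] Let $\alpha_1,\dots,\alpha_n/\beta$ consist of idempotent terms in $x_1,x_2,x_3$ and hold in every $A_l$ with $l\in L$. If we substitute members of $C$ and the premises are in $T$, then so is the conclusion.
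\item[(d)] A singular $\psi\in C$ which is not identically false in any $A_l$ is in $T$.
\item[(e)] If $\psi\in C$ is identically false in $A_l$, then $l\in L$ and $R$ has no model in $A_l$.
\end{itemize}
Fact (a) is \eqref{eq:transfer} for the term $x\cdot z$. Fact (b) follows because $\sigma\cdot\psi\equiv\psi\cdot\sigma$. For (c), use the rule
\[
\frac{\alpha_1,\dots,\alpha_n\qquad u_i(\beta)\ (i\in K)\qquad y\qquad y\cdot x_1,\ y\cdot x_2,\ y\cdot x_3}{\beta\cdot y}.
\]
In narrow algebras it holds by the first two groups of premises. In a wide algebra with $\top$ true, the premise $y$ suffices. In a wide algebra with $\bot$ true, the last premises force all variables to be $\bot$, and $\beta$ is idempotent. So the rule is valid. Substitute $\tau$ for $y$. The instance of $\beta$ lies in $C$ by idempotence, all premises lie in $T$, and (a) removes the factor $\tau$ from the conclusion.

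For (d), the rule $x/u_\psi(x)$ is valid, so $u_\psi(\tau)\in T$. By \eqref{eq:transfer}, $u_\psi(\psi)\in T$. For (e), note that $T$ has no model in $A_l$. If $l\in K$, then $u_l(\psi)\in T$ is identically false in $A_l$, contrary to ($*$). If $A_l$ is wide with $\top$ false, the same holds of $\tau\cdot\psi$. If $A_l$ is wide with $\top$ true and $l\notin K$, assigning $\top$ to all variables gives a model of $R$, and so of $T$. Only $l\in L$ remains.

If $L=\emptyset$, then (c), applied to the rule with no premises and conclusion $x_1$, gives $C\subseteq T$. So let $L\ne\emptyset$. If $R=\emptyset$, every member of $C$ is identically true in the $A_l$ with $l\in L$, and (d) and (e) give $C\subseteq T$. So we may choose $\tau\in R$. No $\psi\in C$ is now constantly $\top$ in a wide algebra. Otherwise $\tau\cdot\psi\in T$ would be singular but nonconstant in every narrow algebra, which would make $L$ empty. In the affine and distributive types, all members of $C$ are therefore live.

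Fix $\varphi\in C$. We show that $\varphi\in T$, distinguishing cases according to the type.

\emph{The linear types.} Let $\sigma\in T$ and $\psi\in C$ be live, with $E(\sigma)=E(\psi)$. There is a term $v(x)$ which is the identity in the wide algebras and is $x+\varepsilon_i(\sigma)+\varepsilon_i(\psi)$ in each narrow $A_i$. In the unary type, compose the diagonals of $\sigma^\circ$ and $\psi^\circ$. In the affine type, add these two diagonals to $x$. Then $v(\psi)\equiv_N\sigma$, and by (a),
\begin{equation}\label{eq:twist}
v(\psi)\cdot\sigma\equiv\sigma\cdot\psi\in T.
\end{equation}
It follows that no two live members $\sigma,\psi$ of $T$ are negations of each other in a narrow $A_l$. For $x$ and $v(x)\cdot y$ would then violate ($*$).

We next show that $R$ has a model in $A_l$ for each $l\in L$. In the unary type, the members of $R$ are literals in $A_l$, and no two are complementary. In the affine type, $T$ is closed under $x+y+z$, and its models are the solutions of the linear equations $\sigma^l+1=0$ for $\sigma\in T$. If there were no solution, some finite sum of the functions $\sigma^l+1$ would be $1$. An odd number of summands would give a member of $T$ identically false in $A_l$. An even number would give two complementary members. Both are excluded. By (d) and (e), all singular members of $C$ belong to $T$. So we may suppose that $\varphi$ is regular.

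For each $l\in L$ there is a live $\sigma_l\in T$ which equals $\varphi$ in $A_l$. In the unary type this holds because a consistent set of literals contains every literal it entails. In the affine type, $\varphi^l+1$ is a sum of functions $\sigma^l+1$ with $\sigma\in T$. If the number of summands is odd, we are done. If it is even, there are $\sigma,\sigma'\in T$ such that $\theta=\varphi+\sigma+\sigma'$ is identically true in $A_l$. Then $\theta$ is a singular member of $C$, so $\theta\in T$, and we take $\sigma_l=\theta+\sigma+\sigma'$.

By \eqref{eq:twist}, $T$ contains $v_l(\varphi)\cdot\sigma_l$ for a term $v_l$ which is the identity in $A_l$. The rule
\[
\frac{v_l(x)\cdot y_l\ (l\in L)\qquad u_i(x)\ (i\in K)\qquad y\qquad y\cdot x}{x\cdot y}
\]
is valid, by the same check as for (c). It gives $\varphi\cdot\tau\in T$, and so $\varphi\in T$ by (a).

\emph{The semilattice and distributive types.} In the semilattice type, $R$ has a model in each narrow algebra: make all variables true. So (d) and (e) dispose of singular $\varphi$. In both types we may thus suppose that $\varphi$ is live. Choose a finite $\Gamma\subseteq R$ with $\tau\in\Gamma$ and $\Gamma\vDash_L\varphi$.

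A live formula defines the same function on $\{0,1\}$ in all narrow algebras. In the rest of the proof, equations and inequalities refer to these functions. Call $0$ or $1$ \emph{designated} if it is the true value of some $A_l$ with $l\in L$. If $1$ is designated, then $\bigwedge\Gamma\le\varphi$. If $0$ is designated, then $\varphi\le\bigvee\Gamma$. By (b), we may replace a member of $T$ by any member of $C$ which defines the same function. By (c), we may use a rule in three variables, made of idempotent terms, if it preserves each designated value. Note also that $T$ is closed under each semilattice term of $D$.

Suppose first that $D$ has a semilattice operation $*$ whose neutral element is the only designated value. The $*$-product $\sigma$ of $\Gamma$ belongs to $T$, and $\sigma*\varphi=\sigma$. The rule $x*y/y$ gives $\varphi\in T$. If there is no such operation, we have three cases.
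\begin{enumerate}
\item The type is semilattice. Then $1$ is designated. Assigning $1$ to exactly the variables outside $E(\varphi)$ shows that $\gamma\le\varphi$ for some $\gamma\in\Gamma$. If $0$ is not designated, apply $x/x\lor y$ to $\gamma,\varphi$. If it is, then $\gamma\lor\varphi\lor\bigvee\Gamma=\bigvee\Gamma$, and we apply the rule $x,\ x\lor y\lor z\,/\,x\lor y$ to $\gamma,\varphi,\bigvee\Gamma$. Either way we obtain $\gamma\lor\varphi=\varphi$.

\item $h=\maj$. Start with $\sigma=\tau$. For each $\gamma\in\Gamma$ in turn, replace $\sigma$ by $\maj(\sigma,\gamma,\varphi)$, using the rule $x,y/\maj(x,y,z)$. The final $\sigma\in T$ agrees with $\varphi$ at every assignment at which some member of $\Gamma$ does. So if $e$ is designated, $\sigma$ agrees with $\varphi$ wherever $\varphi\ne e$. If both values are designated, or if $\sigma$ and $\varphi$ are self-dual, then $\sigma=\varphi$. Otherwise $D$ has a semilattice operation $*$, by Proposition~\ref{prop:live}(5), and its absorbing element is the only designated value. Then $\sigma*\varphi=\varphi$, and we use $x/x*y$.

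\item $h=y\land(y'\lor z)$. Then $D$ has the operation $\land$, so $0$ is designated. There is $\sigma\in T$ with $\sigma\le\varphi$: take $\bigwedge\Gamma$ if $1$ is designated, and otherwise take $\tau\land\varphi$, using $x/x\land y$. The rule $x\land y,\ z\,/\,x\land(y\lor z)$ preserves both values. Since $\varphi\land\sigma=\sigma$, it allows us to replace $\sigma$ by $\varphi\land(\sigma\lor\gamma)$ for each $\gamma\in\Gamma$ in turn. As $\varphi\le\bigvee\Gamma$, we end with $\varphi$.
\end{enumerate}
In every case $\varphi\in T$.
\end{proof}

To illustrate, let one binary connective be read as conjunction and as disjunction. Both algebras are narrow, the type is semilattice, and both values are designated. Apart from replacement, the last part of the proof uses only the rules
\[
\frac{x\qquad y}{x\circ y}\qquad\text{and}\qquad\frac{x\qquad x\circ y\circ z}{x\circ y}.
\]
This is the logic axiomatized in \cite{Raut89a}. Theorem~\ref{thm:rules} applies equally when the connective ranges over any set of binary truth functions, and so covers all the common logics considered in \cite{Raut90}.

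\section{Quasi-identities}
\label{sec:quasi}

Let $\Q_J$ be the quasivariety generated by the $A_i$ with $i\in J$. An algebra belongs to it exactly when homomorphisms into these $A_i$ separate its elements.

\begin{thm}\label{thm:quasi}
A quasivariety of finite signature generated by two-element algebras has a finite basis of quasi-identities.
\end{thm}

\begin{proof}
We use induction on $|I|$. Let $k$ be large, and let $B\in\V$ satisfy the valid quasi-identities in $k$ variables. Modulo the finite basis of $\V$ there are only finitely many of these, so it suffices to prove $B\in\Q_I$. Suppose that $a\ne b$, but no homomorphism from $B$ into an $A_i$ separates $a$ and $b$.

Let $z\notin E_i(p)$ and $J=I\setminus\{i\}$. In a finite basis of $\Q_J$, replace each equation $\alpha=\beta$ by \eqref{eq:under}. The resulting quasi-identities are valid, since $p(-,x,y)$ is always constant or bijective, and is constant in $A_i$. Thus the quotient of $B$ by the kernel of $p(-,c,d)$ lies in $\Q_J$. It follows that $a$ and $b$ are close. So there is no chain, and there is a critical algebra.

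The relation defined by $x\cdot y=y\cdot x$ is equality in narrow algebras and is total in wide ones. If $W\ne\emptyset$, then $\Q_N$ is finitely based, and finitely many valid quasi-identities say that this relation is a congruence with quotient in $\Q_N$. Then $a=a\cdot b=b\cdot a=b$. So all the $A_i$ are narrow.

In the distributive type, every term is now live, and the $A_i$ are isomorphic to one two-element algebra $A$. By J\'onsson's lemma, $A$ is the only nontrivial subdirectly irreducible member of $\V$. Hence $\V=\Q_I$, a contradiction.

In the other types we extend a homomorphism from a small subalgebra. For each $i$, choose an element of $B$ which generates a subalgebra with no homomorphism into $A_i$, if there is such an element. Let $S$ be generated by these elements and $a,b$. It is finite and has at most $k$ generators. So $S\in\Q_I$, since otherwise its presentation would give a valid $k$-variable quasi-identity failing in $B$. Take $g\colon S\to A_i$ with $g(a)\ne g(b)$. Every singular term $t$ is constant in this $A_i$, since $u_t(a)=u_t(b)$. We extend $g$ to a homomorphism $g'$ on $B$, which will be the desired contradiction.

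In the affine type, $B$ is an affine space over the two-element field and $S$ is a subspace. Let $g'$ be any affine extension of $g$. For every basic $f$ we have $f(\vec x)=f(a,\dots,a)+\sum_{x\in E(f)}(x+a)$ in $B$, so $g'$ is a homomorphism.

In the semilattice type, let $e$ be the greatest element of $g^{-1}(0)$, and put $g'(c)=0$ exactly when $c\le e$. This map extends $g$ and preserves joins, and hence all regular basic operations. If $f$ is singular and live, then $y\lor f(\vec x)\equiv y$. So its values lie below $e$, and $f^i=0$. If $f$ is dead, then $t=y\lor f(\vec x)$ is singular, and hence $t^i=f^i=1$. Were $f(\vec c\,)\le e$, we would have $e=t(e,\vec c\,)=u_t(e)$, and so $g(e)=1$. Thus $g'$ preserves $f$ in this case too.

In the unary type, the regular unary terms act as a group of permutations of $B$, and $S$ is a union of orbits. In each orbit outside $S$ choose an element $c$. By the choice of $S$ and the existence of $g$, the subalgebra generated by $c$ has a homomorphism into $A_i$. Use it to define $g'$ on the orbit. Then $g'$ commutes with the regular unary terms, and so with all regular basic operations. If $f$ is singular, each of its values $e$ satisfies $u_f(e)=e$. Since $g'$ agrees at $e$ with a homomorphism defined on a subalgebra containing $e$, the value $g'(e)$ is the constant $f^i$. Thus $g'$ is a homomorphism.
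\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S.~Burris and H.~P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, New York, 1981.

\bibitem{CDFJ} D.~M. Clark, B.~A. Davey, R.~S. Freese, and M.~Jackson, Standard topological algebras: syntactic and principal congruences and profiniteness, \emph{Algebra Universalis} 52 (2004), 343--376.

\bibitem{DavidZhuk} V.~David and D.~N. Zhuk, On the lattice of multi-sorted relational clones on a two-element set, arXiv:2505.06033, 2025.

\bibitem{Gorbunov} V.~A. Gorbunov, Quasiidentities of two-element algebras, \emph{Algebra and Logic} 22 (1983), 83--88.

\bibitem{Guzman} F.~Guzm\'an, The variety of Boolean semirings, \emph{Journal of Pure and Applied Algebra} 78 (1992), 253--270.

\bibitem{HR} B.~Herrmann and W.~Rautenberg, Finite replacement and finite Hilbert-style axiomatizability, \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 38 (1992), 327--344.

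\bibitem{Humberstone} L.~Humberstone, \emph{The Connectives}, MIT Press, Cambridge, Mass., 2011.

\bibitem{Lyndon} R.~C. Lyndon, Identities in two-valued calculi, \emph{Transactions of the American Mathematical Society} 71 (1951), 457--465.

\bibitem{Murskii} V.~L. Murski\u{\i}, The existence in three-valued logic of a closed class with finite basis, not having a finite complete system of identities, \emph{Soviet Mathematics Doklady} 6 (1965), 1020--1024.

\bibitem{Plonka} J.~P\l onka, On a method of construction of abstract algebras, \emph{Fundamenta Mathematicae} 61 (1967), 183--189.

\bibitem{Post} E.~L. Post, \emph{The Two-Valued Iterative Systems of Mathematical Logic}, Annals of Mathematics Studies 5, Princeton University Press, 1941.

\bibitem{Raut81} W.~Rautenberg, 2-element matrices, \emph{Studia Logica} 40 (1981), 315--353.

\bibitem{Raut89a} W.~Rautenberg, A calculus for the common rules of $\land$ and $\lor$, \emph{Studia Logica} 48 (1989), 531--537.

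\bibitem{Raut89b} W.~Rautenberg, Axiomatization of semigroup consequences, \emph{Archive for Mathematical Logic} 29 (1989), 111--123.

\bibitem{Raut90} W.~Rautenberg, Common logic of binary connectives has finite maximality degree (preliminary report), \emph{Bulletin of the Section of Logic} 19 (1990), no.~2, 36--38.

\bibitem{ShaoRen} Y.~Shao and M.~Ren, On the varieties generated by ai-semirings of order two, \emph{Semigroup Forum} 91 (2015), 171--184.

\bibitem{WangWang} A.~Wang and L.~Wang, On the variety generated by all semirings of order two, arXiv:2507.08381, 2025.

\bibitem{Wronski76} A.~Wro\'nski, On finitely based consequence operations, \emph{Studia Logica} 35 (1976), 453--458.

\bibitem{Wronski79} A.~Wro\'nski, A three element matrix whose consequence operation is not finitely based, \emph{Bulletin of the Section of Logic} 8 (1979), no.~2, 68--71.

\end{thebibliography}

\end{document}
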